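\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\mathchardef\mhyphen="2D
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\CA}{\mhyphen\mathsf{CA}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\inl}{inl}
\DeclareMathOperator{\inr}{inr}

\begin{document}

\title{The Strength of Bar Recursion at Each Type}
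\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strength of Spector's bar recursion at every finite type. Bar recursion on sequences of functionals of level $n+1$, with values of level $m\geq n+2$, defines exactly the provably recursive functionals of $\Pi^1_m$ reflection to $\beta_n$-models. In particular, bar recursion of type $2$ has the same functions and the same ordinal as Kripke--Platek set theory with first-order reflection.

A special case of the recursor corresponds in the same way to $\Pi^1_n$-comprehension. For $n=2$ this gives a simply typed calculus for the arithmetic $\mu$-calculus, which lies strictly between bar recursion of type $2$ and bar recursion of type $3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the strength of bar recursion at each finite type and locates the arithmetic $\mu$-calculus in the resulting hierarchy.

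Towsner's cut elimination for a fragment of the $\mu$-calculus \cite{TowsnerHalf} uses continuous functions on proofs and, once fixed points are nested, functions on those functions. In \cite{TowsnerFull} this is repeated through all finite orders to reach second-order arithmetic, without an exact match between orders and fragments. Behind this lies a question which does not depend on a particular proof system: how strong is recursion on continuous functionals of a given order?

The classical form of the question concerns bar recursion. Spector \cite{Spector} showed that bar recursion at all finite types together interprets second-order arithmetic. Kreisel's Stanford seminar of 1963 tried to justify bar recursion by inductive definitions and was stopped at type $2$; the theories $\mathsf{ID}_\nu$ grew out of that attempt (see Feferman's preface to \cite{BFPS}). Types $0$ and $1$ are understood, and lead to the Bachmann--Howard ordinal \cite{HowardKreisel,HowardZero,HowardSimple}. We know of no corresponding result for type $2$ or for any higher type.

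A bar recursor involves two types, that of the entries of its sequences and that of its values. We show that they control two separate features of a reflection principle. The entries determine how correct the reflecting models are, and the values determine which formulas are reflected. Write $\sB_{n,m}$ for the calculus of bar recursion with entries of level at most $n$ and values of level at most $m$. Our main result (Theorem \ref{thm:main}) is that, for $m\geq n+2$,
\begin{quote}
a functional $\N^\N\to\N$ is definable in $\sB_{n+1,m}$ if and only if it is provably recursive in the theory which says that every true $\Pi^1_m$ statement holds in a countable $\beta_n$-model.
\end{quote}
Every other choice of levels gives one of these classes or that of $\ACA$. The correspondence respects unions, and it extends to a calculus $\sC_n$ in which the step of the recursion is fixed to be the proof of $\neg\neg(A\vee\neg A)$. So many of the theories studied in ordinal analysis have exactly the functions of a fragment of Spector's calculus:

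\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
calculus & theory\\ \hline
$\sB_{1,\infty}$ & $\BI$, $\mathsf{ID}_1$ (Howard)\\
$\sC_1$ & $\Pi^1_1\CA_0$, $\mathsf{ID}_{<\omega}$\\
$\sB_{2,0}+\sB_{1,\infty}$ & $\Delta^1_2\CA+\BI$, $\mathsf{KPi}$\\
$\sB_{2,N+1}+\sB_{1,\infty}$ \ ($N\geq 3$) & $\KP$ with $\Pi_N$-reflection\\
$\sB_{2,\infty}$ & $\KP$ with first-order reflection\\
$\sC_2$ & $\Pi^1_2\CA_0$, $\mu$-arithmetic\\
$\sC_2+\sB_{1,\infty}$ & $\Pi^1_2\CA+\BI$\\
$\sC_n$ \ ($n\geq1$) & $\Pi^1_n\CA_0$\\
$\sB_{n,0}+\sB_{1,\infty}$ \ ($n\geq1$) & $\Sigma^1_n\mhyphen\DC+\BI$
\end{tabular}
\end{center}

The row for $\sB_{2,\infty}$ settles type $2$. It follows that the nested inductive definitions of the $\mu$-calculus suffice to justify type $2$ and do not suffice for type $3$. We also determine which bar recursors with entries of positive level are definable from which others. Earlier term calculi for the $\mathsf{ID}_n$ and for the $\mu$-calculus \cite{AvigadTowsner,CurziDas} add new types; ours use only the finite types over $\N$.

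The proof has three steps. First, we show that reflection to $\beta_n$-models is a form of dependent choice in which the invariant may be more complicated than the relation between successive choices. For $n=0$ this is close to the equivalence of bar induction with $\omega$-model reflection \cite{Friedman,JaegerStrahm}. Second, we show that this choice principle proves the recursors total in the model of Scarpellini and Ershov \cite{Scarpellini,Ershov}. Third, we interpret it using recursors of the same levels.

The third step adapts the functional interpretations of Spector and Howard \cite{Spector,Howard68}, and the relation between type levels and the projective hierarchy goes back to Kreisel \cite{Kreisel}. The case $m=n+2$, which is ordinary dependent choice, is largely implicit in that work. What is new is the identification of the principle for which the two bounds meet at every pair of levels. We construct no new ordinal notations. For type $2$ the existing ones apply, and for higher types our result reduces the ordinal of the calculus to that of a classical theory.

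\section{Bar Recursion}

\subsection{Language}

\begin{definition}
The \emph{types} and their \emph{levels} are given by:
\begin{itemize}
\item $0$ is a type, and $\lv(0)=0$,
\item $\sigma\times\tau$ is a type, and $\lv(\sigma\times\tau)=\max\{\lv(\sigma),\lv(\tau)\}$,
\item $\sigma\to\tau$ is a type, and $\lv(\sigma\to\tau)=\max\{\lv(\sigma)+1,\lv(\tau)\}$.
\end{itemize}
We write $1$ for $0\to0$ and $2$ for $1\to0$.

The calculus $\sT_0$ is the simply typed $\lambda$-calculus with pairs, zero, successor, and primitive recursion with values of type $0$. G\"odel's $\sT$ allows primitive recursion with values of any type.
\end{definition}

In $\sT_0$ we have bounded search, a zero element at each type, and definition by cases on a numerical test at each type. We use two abbreviations.
\begin{itemize}
\item $\sigma+\tau$ is $0\times\sigma\times\tau$, with $\inl x=(0,x,0)$ and $\inr y=(1,0,y)$. When we distinguish cases, $(t,x,y)$ counts as $\inl x$ if $t=0$ and as $\inr y$ otherwise.
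\item $\sigma^*$, the type of finite sequences, is $0\times(0\to\sigma)$. For $s=(k,f)$ we write $|s|$ for $k$ and $s_i$ for $fi$. The function $\hat s:0\to\sigma$ has value $s_i$ at $i<|s|$ and value $0$ elsewhere. The sequence $s*x$ has length $|s|+1$, and its second component is $\hat s$ with the value at $|s|$ changed to $x$. The empty sequence $\langle\rangle$ is $(0,0)$.
\end{itemize}

\subsection{Recursors}

Given $Y:(0\to\sigma)\to0$, we say that $s$ is \emph{stopped} if $Y\hat s<|s|$.

\begin{definition}
The \emph{bar recursor} $\BR_{\sigma,\tau}$ takes $Y$, $G$ and $H$ to the functional $\Phi:\sigma^*\to\tau$ with
\[\Phi s=\begin{cases}Gs&\text{if $s$ is stopped,}\\ Hs(\lambda x.\,\Phi(s*x))&\text{otherwise.}\end{cases}\]

The \emph{comprehension recursor} $\CR_{\sigma,\tau}$ is the special case with entries of type $\sigma+(\sigma\to\tau)$ and with $Hsk=k(\inr(\lambda x.\,k(\inl x)))$. That is, it takes $Y$ and $G$ to the functional $\Phi$ with
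\[\Phi s=\begin{cases}Gs&\text{if $s$ is stopped,}\\ \Phi\bigl(s*\inr(\lambda x.\,\Phi(s*\inl x))\bigr)&\text{otherwise.}\end{cases}\]
\end{definition}

\begin{definition}\
\begin{itemize}
\item $\sB_{n,m}$ extends $\sT_0$ by all $\BR_{\sigma,\tau}$ with $\lv(\sigma)\leq n$ and $\lv(\tau)\leq m$,
\item $\sB_{n,\infty}=\bigcup_m\sB_{n,m}$ is \emph{bar recursion of type $n$},
\item $\sC_n$ extends $\sT_0$ by all $\CR_{\sigma,\tau}$ with $\lv(\sigma)\leq n$ and $\lv(\tau)\leq n+1$.
\end{itemize}
We write $\sL+\sL'$ for the calculus with the constants of both $\sL$ and $\sL'$.
\end{definition}

Note that $\sC_n$ is contained in $\sB_{n+1,n+1}$. It is customary to include all of $\sT$ in bar recursion of type $n$. By Theorem \ref{thm:main} this does not change the definable functionals of type $2$, since the corresponding theory already has full induction.

\subsection{Continuous Functionals}

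We interpret terms in the Scott--Ershov partial continuous functionals \cite{Ershov,LongleyNormann}. Here $D_0$ is the flat domain $\N_\bot$, products are Cartesian, and $D_{\sigma\to\tau}$ consists of the continuous functions. Each recursor denotes the least solution of its defining equation.

\begin{definition}
An element of $D_0$ is \emph{total} if it is a number, a pair is total if both components are, and a function is total if it sends total arguments to total values.
\end{definition}

By Ershov's theorem, total functionals respect the relation of agreeing on all total arguments, and the quotient is the Kleene--Kreisel type structure $\Ct$. In particular $\Ct$ is extensional and $\Ct_1=\N^\N$. All of our constants are total \cite{Scarpellini,Ershov}, as we will see again in Section \ref{sec:totality}, so closed terms denote elements of $\Ct$.

The partial functionals can be handled in $\ACA$. An element of $D_\sigma$ is an ideal of codes of finite elements, and so a set of numbers. Membership in $D_\sigma$ is arithmetical, application is given by a $\Sigma^0_1$ formula, and each closed term denotes a recursively enumerable ideal. The monotonicity and continuity of application, and the conversion equations for each term, are provable in $\ACA$. Only totality will need more.

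\begin{lemma}[$\ACA$]\label{thm:bar}
Suppose that $Y$ is total and that $s^0,s^1,\ldots$ are total elements of $D_{\sigma^*}$, where each $s^{i+1}$ has the form $s^i*x$. Then some $s^i$ is stopped.
\end{lemma}
\begin{proof}
Let $f$ be the strict function with $fi=(s^{i+1})_i$. It is total, so $Yf$ is a number. By continuity there is a $k$ so that $Y$ has the same value on the restriction of $f$ to $\{0,\ldots,k-1\}$. For $i\geq k$ the function $\widehat{s^i}$ extends this restriction, so $Y\widehat{s^i}=Yf$. This is less than $|s^i|$ when $i$ is large.
\end{proof}

\begin{definition}
A functional $F:\N^\N\to\N$ is \emph{provably recursive} in a theory $S$ if it is computed by an oracle machine which, provably in $S$, halts on every oracle. A calculus $\sL$ \emph{matches} $S$ if the functionals denoted by its closed terms of type $2$ are exactly those which are provably recursive in $S$.
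\end{definition}

A function $h:\N\to\N$ can be viewed as the functional $\alpha\mapsto h(\alpha0)$, so in this case $\sL$ also defines exactly the provably recursive functions of $S$.

\subsection{The Theories $\RFN_{n,m}$}

We follow \cite{Simpson} for subsystems of second-order arithmetic. Formulas may have parameters, and $\Pi^1_0$ means arithmetical. We write $Z_i$ for the $i$-th column of a set $Z$ and $Z^{<i}$ for the part of $Z$ in the columns before $i$. A set $M$ codes the countable $\omega$-model whose sets are the $M_i$.

\begin{definition}
A \emph{$\beta_n$-model} is a countable coded $\omega$-model $M$ of $\ACA$ such that each $\Sigma^1_n$ formula with parameters in $M$ holds in $M$ if and only if it is true.

For $m\geq n+1$, the theory $\RFN_{n,m}$ extends $\ACA$ by
\[\phi(X)\rightarrow\exists M\,(M\text{ is a $\beta_n$-model}\wedge X\in M\wedge M\models\phi(X))\]
for each $\Pi^1_m$ formula $\phi$ whose only free set variable is $X$. We write $\RFN_{n,\infty}$ for $\bigcup_m\RFN_{n,m}$.
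\end{definition}

A $\beta_0$-model is just an $\omega$-model of $\ACA$. Being a $\beta_n$-model is $\Pi^1_n$, since it suffices to ask that true $\Sigma^1_n$ statements hold in $M$. Statements which are $\Sigma^1_{n+1}$ pass up from a $\beta_n$-model and those which are $\Pi^1_{n+1}$ pass down. So $\RFN_{n,n+1}$ says only that every set belongs to a $\beta_n$-model. Using a universal formula, $\RFN_{n,m}$ is axiomatized by a single $\Pi^1_{m+1}$ sentence.

Some of these theories have more familiar names.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item For $n\geq1$, $\RFN_{n,n+1}$ is equivalent to $\ACA$ with strong $\Sigma^1_n$ dependent choice, the scheme
\[\exists Z\,\forall i\,\forall X\,(\eta(i,Z^{<i},X)\rightarrow\eta(i,Z^{<i},Z_i))\]
for $\Sigma^1_n$ formulas $\eta$. It is equivalent to $\Pi^1_n\CA_0$ for $n=1,2$, and it is a $\Pi^1_4$-conservative extension of $\Pi^1_n\CA_0$ for $n\geq3$ \cite[\S\S VII.6--7]{Simpson}.
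\item $\RFN_{n,n+2}$ is equivalent to $\Sigma^1_{n+1}\mhyphen\DC_0$ \cite[\S\S VII.7, VIII.5]{Simpson}.
\item For $m\geq2$, $\RFN_{0,m}$ is equivalent to $\ACA$ with $\Pi^1_{m-1}$ transfinite induction along well-founded relations on $\N$ \cite{JaegerStrahm}. So $\RFN_{0,\infty}$ is the theory $\BI$ of bar induction \cite{Friedman}.
\end{enumerate}
\end{theorem}

\section{Reflection as a Choice Principle}

In an argument by dependent choice we maintain an invariant $A$ and obtain a sequence in which successive terms are related by some $\prec$. Usually we also conclude that every term satisfies $A$. If we give up that conclusion, the complexities of $A$ and $\prec$ become independent parameters.

\begin{definition}
For $m\geq n+2$, $\DC_{n,m}$ is the following scheme, where $X'\prec X$ is a $\Sigma^1_{n+1}$ formula and $A(X)$ is a $\Sigma^1_{m-1}$ formula. If
\begin{equation}\label{eq:dc}
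A(X_0)\wedge\forall X\,\bigl(A(X)\rightarrow\exists X'\,(A(X')\wedge X'\prec X)\bigr)
\end{equation}
then there is a $Z$ with $Z_0=X_0$ and $Z_{i+1}\prec Z_i$ for all $i$.
\end{definition}

To derive reflection from this, we build a model one set at a time,  following the Skolem functions of the formula to be reflected. The invariant says that all the choices so far can be continued. The relation records only what is needed at the end, namely the arithmetical matrix and the correctness of the model.

\begin{theorem}\label{thm:choice}
For $m\geq n+2$, $\RFN_{n,m}$ is equivalent to $\ACA+\DC_{n,m}$.
\end{theorem}
\begin{proof}
Assume $\RFN_{n,m}$ and \eqref{eq:dc}. This formula is $\Pi^1_m$, so it holds in a $\beta_n$-model $M$ containing its parameters. Truth of a fixed formula in $M$ is arithmetical in $M$. Choosing least indices, we obtain a sequence $Z$ of sets in $M$ with $Z_0=X_0$ and $M\models A(Z_{i+1})\wedge Z_{i+1}\prec Z_i$. Since $\prec$ is $\Sigma^1_{n+1}$, each $Z_{i+1}\prec Z_i$ is true.

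Conversely, assume $\DC_{n,m}$ and let $\phi(X)$ be a true $\Pi^1_m$ statement. Over $\ACA$ we may write it as
\[\forall U_1\exists V_1\cdots\forall U_r\exists V_r\,\theta,\]
where $\theta$ is arithmetical, $r=\lceil m/2\rceil$, and $\exists V_r$ is vacuous if $m$ is odd. Let $\phi_l$ be the result of removing the first $l$ pairs of quantifiers. For $1\leq l\leq r$ it is $\Pi^1_{m-2}$.

Let $u$ range over sequences of numbers with $1\leq|u|\leq r$. Fix a primitive recursive injection $g$ from these sequences into the odd numbers so that $g(u)$ exceeds each entry of $u$, and exceeds $g(u')$ for each nonempty proper initial segment $u'$ of $u$. For $u=(u_1,\ldots,u_l)$, let $\phi[Z,u]$ be
\[\phi_l(Z_{u_1},Z_{g(u_1)},Z_{u_2},Z_{g(u_1,u_2)},\ldots,Z_{u_l},Z_{g(u)}).\]
This depends only on the columns of $Z$ up to $g(u)$.

The even columns will make the model correct. For $i=2\langle e,t\rangle+2$ we define a requirement $E(Z,i)$.
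\begin{itemize}
\item If $n=0$, it says that $Z_i$ is the $e$-th set recursively enumerable in $Z^{<i}$.
\item If $n\geq1$, it says $\exists U\,\eta(e,Z^{<i},U)\rightarrow\eta(e,Z^{<i},Z_i)$, where $\eta$ is a universal $\Sigma^1_n$ formula.
\end{itemize}

We apply $\DC_{n,m}$ to pairs $(i,Z)$ with $i\geq1$. Let $A(i,Z)$ say that $\phi[Z,u]$ holds whenever $g(u)<i$. This is $\Pi^1_{m-2}$. Let $(i',Z')\prec(i,Z)$ say that:
\begin{itemize}
\item $i'=i+1$ and $(Z')^{<i}=Z^{<i}$,
\item if $i$ is even then $E(Z',i)$,
\item if $i=g(u)$ with $|u|=r$ then $\phi[Z',u]$.
\end{itemize}
This is $\Sigma^1_{n+1}$, because $\phi_r$ is arithmetical. We begin with a pair $(1,Z)$ where $Z_0=X$, for which $A$ is vacuous.

Suppose $A(i,Z)$. If $i$ is even we can choose column $i$ to satisfy $E$. If $i=g(u)$, let $u'$ be $u$ without its last entry $u_l$. Then $\phi[Z,u']$ holds, or $u'$ is empty and we use $\phi$ itself. Instantiating the first quantifier with $Z_{u_l}$, we can choose column $i$ to satisfy $\phi[Z',u]$. For the remaining $i$ any column will do. So \eqref{eq:dc} holds.

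Take a descending sequence and let $M$ be the set whose $i$-th column is the one fixed at step $i$. If $n=0$, the requirements make $M$ closed under $\Sigma^0_1$ comprehension, so it satisfies $\ACA$. If $n\geq1$, they say that any $\Sigma^1_n$ formula with parameters in $M$ which is true of some set is true of a set in $M$. By the Tarski--Vaught argument $M$ is then a $\beta_n$-model. Finally, $\phi[M,u]$ holds whenever $|u|=r$. So $g$ provides Skolem functions for $\phi$ in $M$, and $M\models\phi(X)$.
\end{proof}

\section{Totality}\label{sec:totality}

We now show that the theories prove their recursors total.

\begin{lemma}\label{thm:complexity}
If $\lv(\sigma)\leq l+1$ then, over $\ACA$, totality in $D_\sigma$ is $\Pi^1_l$.
\end{lemma}
\begin{proof}
By induction on $\sigma$, for all $l$. The cases of $0$ and of products are clear. An element $F\in D_{\rho\to\tau}$ is total if, for all $x$ and $y$ with $x$ total and $y=Fx$, $y$ is total. When $l\geq1$ the hypothesis is $\Pi^1_{l-1}$ and the conclusion is $\Pi^1_l$. When $l=0$ the total elements of $D_\rho$ are tuples of numbers, so number quantifiers suffice.
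\end{proof}

\begin{lemma}\label{thm:br_total}
Let $m\geq n+2$, $\lv(\sigma)\leq n+1$ and $\lv(\tau)\leq m$. Then $\RFN_{n,m}$ proves that $\BR_{\sigma,\tau}$ is total.
\end{lemma}
\begin{proof}
Let $Y,G,H$ be total and let $\Phi=\BR_{\sigma,\tau}YGH$. Let $A(s)$ say that $s$ is total and $\Phi s$ is not. Let $s'\prec s$ say that $s$ is not stopped, $s'$ is total, and $s'=s*x$ for some $x$. By Lemma \ref{thm:complexity} these formulas are $\Sigma^1_{m-1}$ and $\Sigma^1_{n+1}$ respectively.

Suppose $A(s)$. Then $Y\hat s$ is a number, and $s$ is not stopped because $Gs$ is total. Since $Hs$ is total, $\lambda x.\,\Phi(s*x)$ is not. So there is a total $x$ with $A(s*x)$, and $s*x\prec s$. If $A$ held of any $s$, then $\DC_{n,m}$ would give a sequence contradicting Lemma \ref{thm:bar}.
\end{proof}

The comprehension recursor of $\sC_n$ also has entries of level $n+1$. However, it computes those entries itself, and only the entries of level $n$ have to be chosen. For this reason any $\beta_n$-model is large enough to hold the choices.

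\begin{lemma}\label{thm:cr_total}
Let $n\geq1$, $\lv(\sigma)\leq n$ and $\lv(\tau)\leq n+1$. Then $\ACA$ proves that if $Y$, $G$ and $s$ are total and belong to a $\beta_n$-model $M$, then $\CR_{\sigma,\tau}YGs$ is total.
\end{lemma}
\begin{proof}
The functional $\Phi=\CR_{\sigma,\tau}YG$ belongs to $M$. Call a sequence $t$ \emph{bad} if $t$ is total and $\Phi t$ is not. Totality at both types is $\Pi^1_n$, so $M$ is correct about which of its elements are bad.

Let $t\in M$ be bad. Then $t$ is not stopped. The statement that $\Phi(t*\inl x)$ fails to be total for some total $x$ is $\Sigma^1_n$. If it holds, there is such an $x$ in $M$, and $t*\inl x$ is bad. Otherwise $k=\lambda x.\,\Phi(t*\inl x)$ is total and belongs to $M$. Then $t*\inr k$ is bad, because $\Phi(t*\inr k)=\Phi t$.

So each bad element of $M$ has a bad one-step extension in $M$. If $s$ were bad, choosing least indices would give a sequence contradicting Lemma \ref{thm:bar}.
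\end{proof}

\section{Interpreting Reflection}

\subsection{An Auxiliary Theory}

Instead of computing the functional interpretation of each axiom, we derive the axioms in a classical theory from which terms can be extracted.

\begin{definition}
Let $\sL$ be one of our calculi. The theory $\sU(\sL)$ is formulated in classical logic with quantifiers at all types. Its atomic formulas are equations between terms of $\sL$ of type $0$. Its axioms are:
\begin{itemize}
\item all purely universal sentences which are true in $\Ct$,
\item quantifier-free choice, $\forall x\exists y\,R(x,y)\rightarrow\exists F\forall x\,R(x,Fx)$, for quantifier-free $R$ and $x,y$ of any types,
\item induction for all formulas, if $\sL$ includes $\sT$.
\end{itemize}
\end{definition}

\begin{theorem}[G\"odel]\label{thm:extraction}
If $R$ is quantifier-free and $\sU(\sL)$ proves the sentence $\forall x\exists y\,R(x,y)$, there is a closed term $t$ of $\sL$ so that $\forall x\,R(x,tx)$ is true in $\Ct$.
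\end{theorem}

This is the soundness of the negative translation followed by the Dialectica interpretation; see \cite{AvigadFeferman} or \cite[Chapter 10]{KohlenbachBook}. Logic and quantifier-free choice need only terms of $\sT_0$, induction needs the recursors of $\sT$, and universal axioms are their own interpretations.

There is no extensionality axiom in $\sU(\sL)$. But if two terms are equal in $\Ct$ whenever some quantifier-free condition holds, then under that condition they may be exchanged in any formula, since the atomic instances are true universal sentences. We use this without comment.

We interpret second-order arithmetic in $\sU(\sL)$ by letting set variables range over type $1$ and reading $i\in X$ as $Xi=0$. Bounded search gives the induction axiom for sets and makes bounded formulas equivalent to quantifier-free ones. By quantifier-free choice, each set which is the graph of a function comes from an object of type $1$. So $\sU(\sL)$ proves $\ACA$ as soon as it proves $\Sigma^0_1$ comprehension.

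\begin{lemma}\label{thm:normal}
Suppose $\sU(\sL)$ proves $\ACA$, and let $l\geq1$. Then each $\Sigma^1_l$ formula is equivalent in $\sU(\sL)$ to a formula $\exists x\forall y\,R$, where $R$ is a quantifier-free formula of $\sT_0$, $x$ has level at most $l$, and $y$ has level at most $l-1$.
\end{lemma}
\begin{proof}
For $l=1$ this is Kleene's normal form. By the inductive hypothesis, a $\Sigma^1_{l+1}$ formula is equivalent to $\exists X\forall x\exists y\,\neg R$, and hence to $\exists X\exists F\forall x\,\neg R(x,Fx)$. The pair $(X,F)$ has level at most $l+1$.
\end{proof}

\subsection{Comprehension}

A statement $\exists x^\sigma\forall y^\rho R$ is decided either by a witness $x$ or by a function $k:\sigma\to\rho$ which refutes every witness. So let $\delta=\sigma+(\sigma\to\rho)$. We want an infinite sequence of such decisions, and we allow each question to depend on the earlier answers.

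\begin{definition}
Let $R(f,i,x,y)$ be quantifier-free, with $f:0\to\delta$, and suppose that its truth in $\Ct$ depends on $f$ only through the values $fj$ with $j<i$. The quantifier-free formula $D(f,i,x,y)$ says:
\begin{itemize}
\item $R(f,i,x',y)$, if $fi=\inl x'$,
\item $\neg R(f,i,x,kx)$, if $fi=\inr k$.
\end{itemize}
Given functionals $Y,X,V$, we call $f$ a \emph{solution} if $D(f,Yf,Xf,Vf)$.
\end{definition}

The recursion in the next lemma begins by answering each question with ``no''. If this answer is challenged with a witness, the computation is run again from that point using the witness. Each run returns either a solution or a refutation of one of the witnesses it was given.

\begin{lemma}\label{thm:solution}
Let $\tau=(0\to\delta)+(0\times\rho)$. There are terms $Y'$ and $G$, built in $\sT_0$ from $Y,X,V$ and the terms in $R$, so that in $\Ct$ the value $\CR_{\sigma,\tau}Y'G\langle\rangle$ is always $\inl f$ for a solution $f$.
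\end{lemma}
\begin{proof}
Define $p:\sigma+(\sigma\to\tau)\to\delta$ by $p(\inl x)=\inl x$ and $p(\inr k)=\inr k'$, where $k'x$ is the component of $kx$ of type $\rho$. Let $Y'g=Y(p\circ g)$, and write $f_s$ for $p\circ\hat s$. To define $Gs$, let $f=f_s$ and $i=Yf$, and set
\[Gs=\begin{cases}\inl f&\text{if $f$ is a solution,}\\ \inr(i,Vf)&\text{if not, and }s_i=\inl x,\\ k(Xf)&\text{if not, and }s_i=\inr k.\end{cases}\]
Let $\Phi=\CR_{\sigma,\tau}Y'G$. Say that a value of type $\tau$ is \emph{correct for $s$} if it is either:
\begin{itemize}
\item $\inl f$ where $f$ is a solution, or
\item $\inr(j,y)$ where $j<|s|$, $s_j=\inl x$, and $\neg R(f_s,j,x,y)$.
\end{itemize}
Call $s$ \emph{bad} if $\Phi s$ is not correct for $s$. The second alternative is impossible for the empty sequence, so it suffices to show that $\langle\rangle$ is not bad.

Suppose $s^0=\langle\rangle$ is bad. Given a bad $s^j$ which is not stopped, let $s^{j+1}$ be a bad sequence of the form $s^j*\inl x$ if there is one. Otherwise let $s^{j+1}=s^j*\inr(\lambda x.\,\Phi(s^j*\inl x))$. In the second case $\Phi s^{j+1}=\Phi s^j$, and any value which is correct for $s^{j+1}$ is correct for $s^j$, so $s^{j+1}$ is again bad. By Lemma \ref{thm:bar} we reach a bad sequence $s$ which is stopped.

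Let $f=f_s$ and $i=Yf<|s|$. Since $\Phi s=Gs$ is not correct, $f$ is not a solution. If $s_i=\inl x$, this means $\neg R(f,i,x,Vf)$, so $Gs$ is correct after all.

So $s_i=\inr k$. Let $x=Xf$. By the construction $s^i*\inl x$ is not bad, so $Gs=kx=\Phi(s^i*\inl x)$ is correct for $s^i*\inl x$. If this value is a solution, or is $\inr(j,y)$ with $j<i$, then it is also correct for $s$. The remaining possibility is $kx=\inr(i,y)$ with $\neg R(f,i,x,y)$; here we use that $R$ looks only at the first $i$ entries. But then $fi=\inr k'$ with $k'x=y$, so $f$ is a solution. Each case is a contradiction.
\end{proof}

\begin{lemma}\label{thm:comprehension}
If $\sL$ contains $\sC_0$ then $\sU(\sL)$ proves $\ACA$. If $\sL$ contains $\sC_n$ with $n\geq1$ then $\sU(\sL)$ proves $\RFN_{n,n+1}$.
\end{lemma}
\begin{proof}
Suppose $\sL$ contains $\sC_n$ and $\sigma,\rho$ have level at most $n$, so that $\tau$ has level at most $n+1$. Then $\sU(\sL)$ proves $\exists f\,\forall i,x,y\,D(f,i,x,y)$. For otherwise quantifier-free choice gives $Y,X,V$ for which there is no solution, while Lemma \ref{thm:solution} gives a true universal sentence saying that a certain term is one.

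Take $\sigma=\rho=0$ and let $R$ be a bounded formula $R(i,x)$. Then $\exists x\,R(i,x)$ holds exactly when $fi$ is a left injection. This gives $\Sigma^0_1$ comprehension.

Now let $n\geq1$ and let $\eta(i,Z,X)$ be $\Sigma^1_n$. By Lemma \ref{thm:normal}, write it as $\exists w\forall y\,R_0(i,Z,X,w,y)$, and let $\sigma$ be the type of pairs $(X,w)$. Let $Z^f$ be the set whose $i$-th column is the set in the $\sigma$ component of $fi$, and let $R(f,i,(X,w),y)$ be $R_0(i,(Z^f)^{<i},X,w,y)$. Take $f$ as above. If $\eta(i,(Z^f)^{<i},X)$ holds for some $X$ then $fi$ cannot be a right injection, so $\eta(i,(Z^f)^{<i},Z^f_i)$ holds. This is strong $\Sigma^1_n$ dependent choice, and we finish by Theorem \ref{thm:known}(1).
\end{proof}

\subsection{Dependent Choice}

The point of the next lemma is where the witnesses are kept. A witness $a$ to the invariant never enters the sequence. It appears only as an argument of the value of the recursion, so it raises the level of the values and leaves the level of the entries alone. The argument is a version of Howard's interpretation of bar induction \cite{Howard68}.

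\begin{lemma}\label{thm:howard}
Suppose $\sL$ contains $\sB_{n,m}$, where $m\geq\max\{n,1\}$, and let $\lv(\sigma)\leq n$. Let $P_0(s,a,c)$ and $W(f,i,v)$ be quantifier-free, with $s:\sigma^*$ and $f:0\to\sigma$. Suppose that $a$ has level less than $m$, that $c$ and $v$ have level at most $m$, and that in $\Ct$ the formula $W$ depends on $f$ only through the values $fj$ with $j\leq i$. Write $P(s,a)$ for $\forall c\,P_0(s,a,c)$. Then $\sU(\sL)$ proves that if $P(\langle\rangle,a_0)$ and
\[\forall s,a\,\Bigl(P(s,a)\rightarrow\exists x,a'\,\bigl(P(s*x,a')\wedge\forall v\,W(\widehat{s*x},|s|,v)\bigr)\Bigr)\]
then $\exists f\,\forall i,v\,W(f,i,v)$.
\end{lemma}
\begin{proof}
For $d=(c,i,v)$, let $P_1(s,a,d)$ be
\[P_0(s,a,c)\wedge(i<|s|\rightarrow W(\hat s,i,v)).\]
We work in $\sU(\sL)$. By the hypotheses we have $\forall d\,P_1(\langle\rangle,a_0,d)$, and $\forall d\,P_1(s,a,d)$ implies $\exists x,a'\,\forall d\,P_1(s*x,a',d)$. Therefore
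\begin{equation}\label{eq:step}
\forall s,a,K\,\exists d,x,a'\,\bigl(P_1(s,a,d)\rightarrow P_1(s*x,a',Kxa')\bigr).
\end{equation}
By quantifier-free choice, fix functionals $\mathbf d,\mathbf x,\mathbf a$ of $(s,a,K)$ which witness \eqref{eq:step}. Suppose the conclusion fails. Then we may also fix $Y$ and $V$ with
\begin{equation}\label{eq:nopath}
\forall f\,\neg W(f,Yf,Vf).
\end{equation}

Define $\Phi$ by bar recursion, writing $K_s$ for $\lambda x.\,\Phi(s*x)$:
\[\Phi s=\begin{cases}\lambda a.\,(0,Y\hat s,V\hat s)&\text{if $s$ is stopped,}\\ \lambda a.\,\mathbf d(s,a,K_s)&\text{otherwise.}\end{cases}\]
The values have level at most $m$. Let $Q(s,a)$ be the quantifier-free formula $P_1(s,a,\Phi sa)$, and let
\[N(s,a)=\bigl(s*\mathbf x(s,a,K_s),\ \mathbf a(s,a,K_s)\bigr).\]
Then we have:
\begin{enumerate}
\item[(a)] $Q(\langle\rangle,a_0)$,
\item[(b)] if $s$ is stopped then $\neg Q(s,a)$, by \eqref{eq:nopath},
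\item[(c)] if $s$ is not stopped and $Q(s,a)$ then $Q(N(s,a))$, by \eqref{eq:step}.
\end{enumerate}

To reach a contradiction inside $\sU(\sL)$ we need a term which finds the place where (b) or (c) fails. A second bar recursion provides it:
\[\Psi sa=\begin{cases}(s,a)&\text{if $s$ is stopped or }\neg Q(N(s,a)),\\ \Psi\bigl(s*\mathbf x(s,a,K_s)\bigr)\bigl(\mathbf a(s,a,K_s)\bigr)&\text{otherwise.}\end{cases}\]
The values $\Psi s$ again have level at most $m$. Let $(s',a')=\Psi\langle\rangle a_0$. In $\Ct$, for any values of the variables, this pair is reached from $(\langle\rangle,a_0)$ by finitely many applications of $N$, by Lemma \ref{thm:bar}. So the universal closure of
\[Q(\langle\rangle,a_0)\rightarrow Q(s',a')\wedge\bigl(s'\text{ is stopped}\vee\neg Q(N(s',a'))\bigr)\]
is true in $\Ct$, and is therefore an axiom. It contradicts (a), (b) and (c).
\end{proof}

\begin{lemma}\label{thm:dc_interpreted}
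If $m\geq n+2$ and $\sL$ contains $\sB_{n+1,m}$ then $\sU(\sL)$ proves $\RFN_{n,m}$.
\end{lemma}
\begin{proof}
Since $\sL$ contains $\sC_0$, the theory proves $\ACA$. By Theorem \ref{thm:choice} it suffices to prove $\DC_{n,m}$. Using Lemma \ref{thm:normal}, write $A(X)$ as $\exists a\forall c\,A_0(X,a,c)$ and $X'\prec X$ as $\exists w\forall v\,R_0(X,X',w,v)$. Here $a$ and $c$ have level less than $m$, while $w$ and $v$ have level at most $n+1$.

Let $\sigma$ be the type of pairs $(X',w)$, which has level at most $n+1$. For $f:0\to\sigma$, put $X^f_0=X_0$ and $(X^f_{i+1},w^f_i)=fi$. Let $P_0(s,a,c)$ be $A_0(X^{\hat s}_{|s|},a,c)$, and let $W(f,i,v)$ be $R_0(X^f_i,X^f_{i+1},w^f_i,v)$. Then \eqref{eq:dc} implies the hypotheses of Lemma \ref{thm:howard}. Its conclusion gives an $f$ with $X^f_{i+1}\prec X^f_i$ for all $i$.
\end{proof}

\subsection{The Correspondence}

\begin{theorem}\label{thm:main}\
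\begin{enumerate}
\item For $n\geq0$ and $m\geq n+2$, $\sB_{n+1,m}$ matches $\RFN_{n,m}$.
\item For $n\geq1$, $\sC_n$ matches $\RFN_{n,n+1}$.
\item The union of any nonempty family of these calculi matches the union of the corresponding theories. This remains true if we add $\sT$ to the calculus and the full induction scheme to the theory.
\end{enumerate}
In particular, bar recursion of type $n+1$ matches $\RFN_{n,\infty}$.
\end{theorem}
\begin{proof}
Let $\sL$ and $S$ be a calculus and a theory as in (3).

By Lemmas \ref{thm:br_total} and \ref{thm:cr_total}, $S$ proves that each bar recursor and comprehension recursor of $\sL$ is total. Primitive recursion with values of type $0$ is total by arithmetical induction, and with values of any type by full induction. So, by induction on terms, $S$ proves that each term is total when its free variables are. If $t$ is closed of type $2$, the machine which enumerates the ideal $t\alpha$ until it finds a number therefore provably halts on every $\alpha$.

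Conversely, suppose $S$ proves that a machine halts on every oracle. By Lemmas \ref{thm:comprehension} and \ref{thm:dc_interpreted}, $\sU(\sL)$ proves that for every $\alpha$ there is a $k$ so that the machine halts on $\alpha$ within $k$ steps. Theorem \ref{thm:extraction} gives a closed term which computes such a $k$ from $\alpha$, and the output is obtained from $\alpha$ and $k$ in $\sT_0$.
\end{proof}

\section{The Hierarchy of Bar Recursors}

\subsection{The Remaining Levels}

Values of low level add nothing, because their arguments can be stored in the sequence. This is a standard device, and we record the levels it uses.

\begin{lemma}\label{thm:passing}
Every constant of $\sB_{n,n+1}$ is definable in $\sB_{n,0}$, as an element of $\Ct$.
\end{lemma}
\begin{proof}
A type $\tau$ of level at most $n+1$ is isomorphic to a finite product of types $0$ and $\rho_j\to0$ with $\lv(\rho_j)\leq n$. It is therefore a retract, by maps of $\sT_0$, of $\rho\to0$ where $\rho=0\times\prod_j\rho_j$. Composing $G$ and $H$ with these maps, we may assume $\tau=\rho\to0$.

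Let $\Phi=\BR_{\sigma,\tau}YGH$. We need to compute $\Phi sr$, and we may assume $s$ is not stopped. For a finite or infinite sequence $t$ of pairs of type $\sigma\times\rho$, let $s^\frown t$ be $s$ followed by the first components of $t$. For finite $t$, let $r_t$ be the second component of its last entry, or $r$ if it is empty. Let $\Phi'=\BR_{\sigma\times\rho,0}Y'G'H'$, where
\begin{align*}
Y'f&=\max\{0,Y(s^\frown f)-|s|\},\\
G't&=G(s^\frown t)r_t,\\
H'tk&=H(s^\frown t)(\lambda x\lambda r'.\,k(x,r'))r_t.
\end{align*}
Then $t$ is stopped for $Y'$ exactly when $s^\frown t$ is stopped for $Y$. If the equation $\Phi't=\Phi(s^\frown t)r_t$ fails, then $t$ is not stopped and, by extensionality, the equation fails at some $t*(x,r')$. By Lemma \ref{thm:bar} it never fails, so $\Phi sr=\Phi'\langle\rangle$.
\end{proof}

We can now list all the cases. For entries of level $0$, compare \cite{HowardZero,HowardSimple,KohlenbachNCI}.

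\begin{theorem}\label{thm:all}
The calculus $\sB_{n,m}$ matches:
\begin{itemize}
\item $\RFN_{n-1,\max\{m,n+1\}}$, if $n\geq1$,
\item $\RFN_{0,m}$, if $n=0$ and $m\geq2$,
\item $\ACA$, if $n=0$ and $m\leq1$.
\end{itemize}
\end{theorem}
\begin{proof}
The first case follows from Theorem \ref{thm:main} and Lemma \ref{thm:passing}. So let $n=0$. By Lemma \ref{thm:passing} we may assume $m\geq1$.

Apply Lemma \ref{thm:howard} with $\sigma=0$, with $P_0$ always true, and with $W(f,i,v)$ the formula $R(i,v)\rightarrow R(i,fi)$ for a bounded $R$. This gives $\Sigma^0_1$ comprehension, so $\sU(\sB_{0,m})$ proves $\ACA$. For $m\geq2$, repeat the proof of Lemma \ref{thm:dc_interpreted} with $A$ a $\Sigma^1_{m-1}$ property of numbers and $\prec$ a set of pairs of numbers. We may then take $\sigma=0$. The result is $\Pi^1_{m-1}$ transfinite induction, and so $\RFN_{0,m}$ by Theorem \ref{thm:known}(3).

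For the other direction, when $m\geq2$ we use that $\sB_{0,m}$ is contained in $\sB_{1,m}$. When $m=1$, fix total $Y,G,H,s$. The set of tuples $(x_1,\ldots,x_j)$ of total elements of level $0$ so that $\Phi(s*x_1*\cdots*x_j)$ is not total is an arithmetical set of numbers. So the choices in Lemma \ref{thm:br_total} can be made in $\ACA$.
\end{proof}

\subsection{Ordinals}

\begin{definition}
For a closed term $Y$ of type $2$, let $|Y|$ be the height of the tree of finite sequences of numbers which have no stopped initial segment. The \emph{ordinal} of a calculus is the supremum of the $|Y|$. The ordinal of a theory is the supremum of the order types of the orders which it proves to be recursive well-orders.
\end{definition}

\begin{lemma}\label{thm:ordinal}
If $\sL$ matches a $\Pi^1_1$-sound theory $S$ containing $\ACA$, they have the same ordinal.
\end{lemma}
\begin{proof}
Suppose $S$ proves that $\prec$ is a recursive well-order. Let $Y\alpha$ be the least $i\geq1$ so that $\alpha(i)\prec\alpha(i-1)$ fails. Then $Y$ is provably recursive, so it is defined by a term. Its tree contains every finite descending sequence, so $|Y|$ is at least the order type of $\prec$.

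Conversely, if $Y$ is a closed term then $S$ proves that its tree is recursive and, by continuity, well-founded. The Kleene--Brouwer order on the tree is then a provable well-order of type at least $|Y|$.
\end{proof}

\subsection{Strictness}

Write $\sL<\sL'$ if the functions $\N\to\N$ definable in $\sL$ form a proper subclass of those definable in $\sL'$. To prove such an inequality it suffices to show that the theory $S'$ of $\sL'$ proves that the theory $S$ of $\sL$ has a countable coded $\omega$-model. Indeed, each theory in Theorem \ref{thm:main} contains $\RFN_{0,2}$, and so proves that coded models have full satisfaction predicates. Then $S'$ proves that all $\Pi^0_2$ theorems of $S$ are true. It therefore proves the totality of each provably recursive function of $S$, and of a function dominating them all.

\begin{theorem}\label{thm:strict}
Let $n\geq1$. Then $\sB_{n,m}<\sB_{n,m+1}$ for all $m\geq n+1$, and
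\[\sB_{n,\infty}<\sC_n<\sB_{n+1,0}.\]
\end{theorem}
\begin{proof}
The theory $\RFN_{l,m+1}$ proves the $\Pi^1_{m+1}$ axiom of $\RFN_{l,m}$, and so reflects it to a model. With Theorem \ref{thm:all}, this gives the first and last inequalities.

For the remaining one, work in $\RFN_{n,n+1}$ and take a $\beta_n$-model $M$. Suppose $M\models\phi(X)$. The statement that some $\beta_{n-1}$-model contains $X$ and has a satisfaction predicate making $\phi(X)$ true is $\Sigma^1_n$, uniformly in the code of $\phi$. It is true, with $M$ itself as the witness, so it holds in $M$. Hence $M\models\RFN_{n-1,\infty}$.
\end{proof}

So the classes of definable functions are ordered lexicographically by the two levels. Definability of the recursors themselves follows the product order instead.

\begin{theorem}
Let $n,n'\geq1$. All constants of $\sB_{n,m}$ are definable in $\sT+\sB_{n',m'}$, as elements of $\Ct$, if and only if $n\leq n'$ and $m\leq\max\{m',n'+1\}$.
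\end{theorem}
\begin{proof}
By Lemma \ref{thm:passing} the condition is sufficient, and we may assume $m'\geq n'+1$. If the constants are definable, adding them to $\sL=\sT+\sB_{n',m'}$ gives no new functions.

Suppose $n>n'$. The theory of $\sL$ is contained in $\RFN_{n'-1,\infty}$, so $\sL<\sB_{n,0}$ by Theorem \ref{thm:strict}, a contradiction.

Suppose $m>m'$. Then $\sL+\sB_{1,m'+1}$ matches a theory which proves the axiom of $\RFN_{n'-1,m'}$ and reflects it to an $\omega$-model. This model also satisfies full induction. So $\sL<\sL+\sB_{1,m'+1}$, again a contradiction.
\end{proof}

\section{Type $2$ and the $\mu$-Calculus}

\subsection{Reflection in Set Theory}

We take $\KP$ to include infinity and the full foundation scheme. The theory $\KP\Pi_N$ adds the scheme saying that each true $\Pi_N$ formula holds in a transitive set containing its parameters, and $\KP\Pi_\omega=\bigcup_N\KP\Pi_N$. The theory $\mathsf{KPi}$ adds instead that every set belongs to an admissible set. Ordinal analyses are given in \cite{RathjenReflection} for $\KP\Pi_3$ and in \cite{Stegert,Arai} for all $N$.

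The connection between these theories and $\beta$-model reflection is known; compare \cite{RathjenAdvances}. We include an argument because we need the exact indices.

\begin{lemma}\label{thm:sets}
For $N\geq3$, the theories $\KP\Pi_N$ and $\RFN_{1,N+1}+\BI$ prove the same $\Pi^1_1$ sentences.
\end{lemma}
\begin{proof}
We first interpret $\KP\Pi_N$ in the second-order theory, which contains $\mathsf{ATR}_0$. We use the coding of sets by well-founded trees from \cite[\S VII.3]{Simpson}. Over $\mathsf{ATR}_0$, this interpretation preserves sentences of second-order arithmetic and validates extensionality, pairing, union, infinity and $\Delta_0$ separation. It gives $\Sigma^1_1$ definitions of equality and membership between codes, and it turns $\Pi_N$ formulas into $\Pi^1_{N+1}$ formulas. The foundation scheme follows from $\BI$.

Suppose a $\Pi_N$ statement $\phi(a)$ holds. Reflect its translation, together with $\mathsf{ATR}_0$, to a $\beta_1$-model $M$ containing a code of $a$. This model is correct about well-foundedness and about equality and membership between codes. The tree whose immediate subtrees are the well-founded trees of $M$ therefore codes a transitive set which contains $a$ and satisfies $\phi(a)$. This proves $\Pi_N$-reflection, and $\Delta_0$ collection follows from it.

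For the converse we use standard facts about $\mathsf{KPi}$ \cite{JaegerBook}. It proves $\BI$, it holds in $L[X]$ for each $X\subseteq\omega$, and it proves that $\Pi^1_1$ formulas are $\Delta_1$. Hence it makes $\Pi^1_{N+1}$ formulas equivalent to $\Pi_N$ formulas. Admissibility is expressed by a $\Pi_3$ sentence, so $\KP\Pi_N$ contains $\mathsf{KPi}$, and its reflecting sets can be taken to satisfy $\mathsf{KPi}$.

Work in $\KP\Pi_N$ and fix $X\subseteq\omega$. It suffices to show that the sets of numbers in $L[X]$ satisfy $\RFN_{1,N+1}$, since arithmetical statements about $X$ are absolute. Suppose $L[X]$ satisfies a $\Pi^1_{N+1}$ statement $\phi(Z)$. Since $L[X]$ is a $\Sigma_1$ class, this assertion is $\Pi_N$. Reflecting it gives an $L_\alpha[X]$ which contains $Z$ and satisfies $\mathsf{KPi}$ and $\phi(Z)$. This structure is correct about $\Pi^1_1$ statements. Its elements definable from $X$ and $Z$ form an elementary substructure, and $L[X]$ contains an enumeration of them by their definitions. The sets of numbers among them form the required $\beta_1$-model.
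\end{proof}

\begin{theorem}\label{thm:type2}
Bar recursion of type $2$ matches $\KP\Pi_\omega$. For each $N\geq3$, the calculus $\sB_{2,N+1}+\sB_{1,\infty}$ matches $\KP\Pi_N$. In each case the calculus and the theory have the same ordinal.
\end{theorem}
\begin{proof}
The statement that a machine halts on every oracle is $\Pi^1_1$. So this follows from Theorem \ref{thm:main} and Lemmas \ref{thm:sets} and \ref{thm:ordinal}.
\end{proof}

\subsection{The $\mu$-Calculus}

By $\mu$-arithmetic we mean first-order arithmetic with nested least fixed points of positive formulas, as in \cite{TowsnerHalf}. M\"ollerfeld \cite{Moellerfeld} showed that it has the same arithmetical theorems as $\Pi^1_2\CA_0$.

\begin{theorem}
For each $n\geq1$, $\sC_n$ matches $\Pi^1_n\CA_0$. The least type of bar recursion which defines all provably recursive functions of $\Pi^1_n\CA_0$ is $n+1$.

In particular, the provably recursive functions of $\mu$-arithmetic are exactly those definable in $\sC_2$. They properly include those of $\sB_{2,\infty}$ and are properly included in those of $\sB_{3,0}$.
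\end{theorem}
\begin{proof}
Combine Theorems \ref{thm:known}(1), \ref{thm:main} and \ref{thm:strict} with M\"ollerfeld's theorem.
\end{proof}

The other rows of the table in the introduction follow in the same way from Theorems \ref{thm:known} and \ref{thm:main} and Lemma \ref{thm:passing}. The equivalences between theories listed in the same row are the standard ones \cite{BFPS,JaegerBook,Simpson}.

\subsection{Parameter-Free Comprehension}

The fragment analyzed in \cite{TowsnerHalf} is near parameter-free $\Pi^1_2$-comprehension. In our terms, that principle amounts to using the recursor of $\sC_2$ once.

\begin{theorem}
Let $S$ be $\Pi^1_1\CA_0$ with comprehension for $\Pi^1_2$ formulas which have no set parameters. A function $h:\N\to\N$ is provably recursive in $S$ if and only if
\[h(z)=tz\bigl(\CR_{\sigma,\tau}(Yz)(Gz)\langle\rangle\bigr)\]
for some closed terms $t,Y,G$ of $\sC_1$, where $\lv(\sigma)\leq2$ and $\lv(\tau)\leq3$.
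\end{theorem}
\begin{proof}
Suppose $S$ proves $\forall z\exists k\,T(z,k)$, where $T(z,k)$ says that the computation of $h(z)$ halts within $k$ steps. All instances of the new scheme follow from the one for a universal $\Sigma^1_2$ formula. In $\sU(\sC_1)$, write this formula as $\exists x\forall y\,R(i,x,y)$ by Lemma \ref{thm:normal}. Any $f$ with $\forall i,x,y\,D(f,i,x,y)$ yields the required set, so $\sU(\sC_1)$ proves
\[\forall z,f\,\exists k,i,x,y\,\bigl(D(f,i,x,y)\rightarrow T(z,k)\bigr).\]
Theorem \ref{thm:extraction} gives terms of $\sC_1$ which compute $k,i,x,y$ from $z$ and $f$. For each $z$, Lemma \ref{thm:solution} finds a solution $f$ for the last three terms by one application of $\CR_{\sigma,\tau}$. The first term then bounds the computation of $h(z)$.

For the converse, we show that $S$ proves the existence of a $\beta_2$-model. Kondo's uniformization theorem is provable in $\Pi^1_1\CA_0$ \cite[\S VI.2]{Simpson}. So there is a $\Pi^1_1$ formula $\psi(e,X)$, with no set parameters, which selects exactly one element of the $e$-th lightface $\Pi^1_1$ class if that class is nonempty, and nothing otherwise. In $S$ we can form the set $W$ whose $e$-th column is $\{j\mid\exists X\,(\psi(e,X)\wedge j\in X)\}$. Let $M$ consist of all columns of the sets $W_e$.

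Suppose a $\Sigma^1_2$ formula $\exists U'\chi(U,U')$ with parameters in $M$ is true of some $U$. Each parameter is empty or is a column of a selected set, and the selected sets are defined by $\psi$. So the tuples consisting of suitable $U$ and $U'$ together with these selected sets form a nonempty lightface $\Pi^1_1$ class. Its selected element gives a witness $U$ in $M$. Hence $M$ is a $\beta_2$-model.

Now let $t,Y,G$ be closed terms of $\sC_1$. They are provably total in $\Pi^1_1\CA_0$. For each number $z$ the elements $Yz$ and $Gz$ are recursively enumerable, so they belong to $M$. By Lemma \ref{thm:cr_total}, $S$ proves that the displayed term has a value for every $z$.
\end{proof}

\end{document}
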